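\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\pd}{\partial}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Vst}{V^{\mathrm{st}}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The Bouchard-Mari\~no Recursion from One Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bouchard-Mari\~no Conjecture for the framed one-legged
topological vertex, a theorem of Chen and of Zhou.
Commuting the cut-and-join operator with the bosonic current gives one equation of Hopf type,
from which we read off the mirror curve, the Bergman kernel, and the recursion in all genera.
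\end{abstract}

\maketitle

\section{Introduction}

According to the remodeling proposal \cite{Mar, BKMP},
the open Gromov-Witten invariants of a toric Calabi-Yau threefold are computed by
the Eynard-Orantin recursion \cite{EO} on its mirror curve.
For $\bC^3$ with one brane of framing $a$,
these invariants are the triple Hodge integrals of Katz-Liu and Mari\~no-Vafa (KLMV),
and the curve is $x=y^a(1-y)$.
Bouchard and Mari\~no \cite{Bou-Mar} formulated the proposal as a precise conjecture in this case.
Chen \cite{Che2} and Zhou \cite{Zho} proved it independently,
starting from the cut-and-join equation of Liu-Liu-Zhou \cite{LLZ}.
The purpose of this paper is to give a simpler proof of their result:

\begin{Theorem} \label{thm:Main}
For every framing $a \in \bC-\{0,-1\}$,
the cut-and-join equation for the KLMV integrals implies the Bouchard-Mari\~no Conjecture,
namely the initial values \eqref{eqn:Initial} and the recursion \eqref{eqn:Recursion}.
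\end{Theorem}

The proofs in \cite{Che2, Zho, Zhu} adapt the argument of Eynard-Mulase-Safnuk \cite{EMS}
for Hurwitz numbers.
That argument was later streamlined in \cite{DKOSS, DLPS},
and the shortest form of it known to us is summarized in \cite[\S 3]{DKPS}.
One first computes the disk and annulus amplitudes separately.
Next one converts the cut-and-join equation into an equation for the $n$-point functions,
one for each $(g,n)$; for the KLMV integrals this is done in \cite{Che}.
One then sums this equation over the two sheets at the ramification point,
sorts its terms to obtain the quadratic loop equation,
and appeals to the equivalence of the loop equations with the recursion \cite{BEO, BS}.
Other proofs give more general results but need heavier input:
the Witten-Kontsevich theorem and Mumford's formula \cite{Eyn, FLZ},
or the Mari\~no-Vafa formula and the theory of hypergeometric tau-functions \cite{BDKS}.

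We never write the cut-and-join equation for $n$-point functions.
Instead we commute it with the bosonic current and get
$$\pd_a U + \half\, x\frac{\pd}{\pd x}\bigl(U^2+V\bigr) + LU = 0.$$
Here $U$ and $V$ collect all amplitudes with one and two distinguished boundaries.
The operator $L$ contains the cuts and joins of all the other boundaries,
and it does not involve $x$.
The two lowest coefficients of this equation are solved by characteristics from $a=0$.
They give the mirror curve and the Bergman kernel,
so we need neither Lagrange inversion nor a guess for the annulus amplitude.
At the ramification point the terms $\pd_aU$ and $LU$ drop out,
and the two congruences \eqref{eqn:Cong1} and \eqref{eqn:Cong2} give the recursion for all $(g,n)$ at once,
including $(0,3)$ and $(1,1)$.
The cut-and-join equation is the only result that we quote.

Several ideas in the proof are borrowed.
Summation over the two sheets comes from \cite{EMS},
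and Proposition \ref{prop:Rules} is a version with a parameter of the parity arguments in
\cite{Che2, Zho} and \cite[Lemma 3.2]{DKOSS}.
The last step is a short form of the passage from loop equations to residues in \cite{BEO, BS}.
It is well known that the cut-and-join operator is a quantum Hamiltonian of the Hopf equation
\cite{Dub}; see also \cite{Hah-Kra} for spectral curves attached to cut-and-join operators.
The work closest in method is that of Kazarian \cite[\S 5]{Kaz}, who also avoids $n$-point functions.
He changes variables in the cut-and-join operator for Hurwitz numbers
and extracts the Virasoro constraints for $\psi$-class integrals from the leading term.
Here no change of variables in the operator is needed.

\section{The Bouchard-Mari\~no Conjecture for the Framed Vertex}

We recall the conjecture in the normalization of \cite{Zho},
and record four rules for computing at the ramification point.

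\subsection{The KLMV integrals}

Let $\Lambda_g^\vee(s)=\sum_{i=0}^g(-1)^i\lambda_i s^{g-i}$ and
$\Gamma_g=\Lambda_g^\vee(1)\Lambda_g^\vee(a)\Lambda_g^\vee(-a-1)$.
For a partition $\mu$ of length $l(\mu)=n\geq 1$, put
$$W_{g,\mu}=\frac{(-1)^{g+n}(a(a+1))^{n-1}}{|\Aut(\mu)|}
\prod_{i=1}^n\frac{\prod_{j=1}^{\mu_i-1}(\mu_ia+j)}{(\mu_i-1)!}
\int_{\Mbar_{g,n}}\frac{\Gamma_g}{\prod_{i=1}^n(1-\mu_i\psi_i)}.$$
When $g=0$ and $n\leq 2$, the integral means $|\mu|^{n-3}$.
Each $W_{g,\mu}$ is a polynomial in $a$.
The amplitudes are
$$W_g(x_1,\dots,x_n)=\sum_{l(\mu)=n}W_{g,\mu}\sum_{\sigma\in S_n}\prod_{i=1}^n d\bigl(x_{\sigma(i)}^{\mu_i}\bigr).$$
In particular $W_0(x)=u(x)\,dx/x$, where
\begin{equation} \label{eqn:u}
u(x)=-\sum_{m\geq 1}\frac{\prod_{j=1}^{m-1}(ma+j)}{m!}\,x^m.
\end{equation}
Throughout, $D=x\,\pd/\pd x$, and $\pd_a$ is the derivative in $a$ \emph{at fixed $x$}.
A prime marks a second copy of a variable or operator.
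For $2g-2+n>0$, expanding the integrand in the $\psi_i$ gives the finite sum
\begin{multline} \label{eqn:Stable}
W_g(x_1,\dots,x_n)=(-1)^g(a(a+1))^{n-1} \\
\cdot\sum_{b_1,\dots,b_n\geq 0}\int_{\Mbar_{g,n}}\Gamma_g\,\psi_1^{b_1}\cdots\psi_n^{b_n}
\cdot\prod_{i=1}^n d\bigl((D^{b_i+1}u)(x_i)\bigr).
\end{multline}

\subsection{The framed mirror curve}

This is the curve
\begin{equation} \label{eqn:Curve}
x=y^a(1-y).
\end{equation}
At $y=1$ it defines an invertible change of variables, $\bC[a][[x]]=\bC[a][[1-y]]$.
When we use the coordinates $y_i$ we write the amplitudes as $W_g(y_1,\dots,y_n)$.

For $a\neq 0,-1$ let $c=a/(a+1)$.
Slit the $y$-plane along a ray from $0$ which avoids $1$ and $c$,
and on the slit plane define $\ln y$ and $y^a$ by $\ln 1=0$.
We have
\begin{equation} \label{eqn:D}
D=\frac{y(y-1)}{(a+1)(y-c)}\frac{\pd}{\pd y}.
\end{equation}
Hence $D^r\ln y$ is a polynomial in $1/(y-c)$ for every $r\geq 1$.
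Also $dx$ has a simple zero at $y=c$, and $x(c)\neq 0$.
For $y$ near $c$, let $\bar y$ be the other point near $c$ with the same value of $x$.
(For $a=0,-1$ there is no ramification point, and hence no recursion.)

\subsection{The conjecture}

The first assertion is that
\begin{equation} \label{eqn:Initial}
W_0(y)=\ln y\,\frac{dx}{x},\qquad
W_0(y,y')=\frac{dy\,dy'}{(y-y')^2}-\frac{dx\,dx'}{(x-x')^2}.
\end{equation}
Given this, the amplitudes \eqref{eqn:Stable} are rational in the $y_i$.
Put $\tW_0(y)=0$ and $\tW_0(y,y')=dy\,dy'/(y-y')^2$, and let $\tW_g=W_g$ in all other cases.
For $y_1\neq c$ put
\begin{equation} \label{eqn:Kernel}
\kappa=\frac{1}{2(\ln y-\ln\bar y)}\Bigl(\frac{1}{y_1-y}-\frac{1}{y_1-\bar y}\Bigr).
\end{equation}
The second assertion is that for $n\geq 1$ and $2g-2+n>0$, with $I=\{2,\dots,n\}$,
\begin{multline} \label{eqn:Recursion}
W_g(y_1,y_I)=\res_{y=c}\frac{\kappa\,dy_1}{dx/x}
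\Bigl(\tW_{g-1}(y,\bar y,y_I) \\
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\tW_{g_1}(y,y_{I_1})\,\tW_{g_2}(\bar y,y_{I_2})\Bigr).
\end{multline}
The factor in front of the bracket is the kernel $dE/\omega$ of \cite{Bou-Mar}, and $\tW_{-1}=0$.
In \cite{Zho} the products contain $W_0(y,y_i)$ instead of $\tW_0(y,y_i)$.
Remark \ref{rmk:Variant} covers that version as well.

\subsection{Congruences at the ramification point}

Let $a$ vary near a given framing and $y$ near $c$.
Consider meromorphic functions $f(y,a)$ with poles only along $y=c$,
and write $\bar f(y,a)=f(\bar y,a)$.
We define
$$f\equiv 0 \quad\Longleftrightarrow\quad f+\bar f \text{ is holomorphic},$$
and $f_1\equiv f_2$ means $f_1-f_2\equiv 0$.

\begin{proposition} \label{prop:Rules}
The following rules hold.
\begin{itemize}
\item[(i)] If $f$ has at most a simple pole, then $f\equiv 0$.
\item[(ii)] If $f\equiv 0$ and $h=\bar h$ is holomorphic, then $hf\equiv 0$.
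In particular, if $f_1\equiv f_2\equiv 0$, then $f_1\bar f_2\equiv -f_1f_2$.
\item[(iii)] If $f\equiv 0$, then $\pd_af\equiv 0$ and $Df\equiv 0$.
Conversely, if $Df\equiv 0$, then $f\equiv 0$.
\item[(iv)] If $f\equiv 0$, then $\res_{y=c}f\,dx/x=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose local coordinates $(v,a)$ with $x=x(c)+v^2$, so that $y\mapsto\bar y$ is $v\mapsto -v$.
Then $f\equiv 0$ says that the polar part of $f$ in $v$ is odd.
This gives (i) and (ii); for the last claim in (ii) take $h=f_2+\bar f_2$.
It also gives (iv), because $dx/x=2v\,dv/x$.

For (iii), note that $f+\bar f$ is a meromorphic function of $(x,a)$,
and that $D$ and $\pd_a$ commute with the involution.
Both operators preserve holomorphic functions of $(x,a)$.
Since $x(c)\neq 0$, the operator $D$ raises the order of any pole along $x=x(c)$,
which proves the converse.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}

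\subsection{The cut-and-join equation}

Let $p_\mu=\prod_i p_{\mu_i}$ and $\pd_m=\pd/\pd p_m$.
By \cite[Theorem 2]{LLZ}, the series
$$\cC=-\sum_{g,\mu}\lambda^{2g-2+l(\mu)}\sqrt{-1}^{\,|\mu|+l(\mu)}(-1)^{g+l(\mu)}W_{g,\mu}\,p_\mu$$
satisfies
$$\pd_a\cC=\frac{\sqrt{-1}\lambda}{2}\sum_{i,j\geq 1}
\Bigl(ij\,p_{i+j}(\pd_i\pd_j\cC+\pd_i\cC\,\pd_j\cC)+(i+j)p_ip_j\,\pd_{i+j}\cC\Bigr).$$
Replace $p_m$ by $\sqrt{-1}^{\,1-m}p_m/\lambda$ and put $\hbar=-\lambda^2$.
Then $\cC$ becomes $F=\sum_{g,\mu}\hbar^{g-1}W_{g,\mu}\,p_\mu$, and the equation for $Z=e^F$ reads
\begin{equation} \label{eqn:CJ}
(\pd_a+K)Z=0,\qquad
K=\half\sum_{i,j\geq 1}\bigl(\hbar\, ij\,p_{i+j}\pd_i\pd_j+(i+j)p_ip_j\pd_{i+j}\bigr).
\end{equation}

\subsection{The Hopf equation}

Let $P=\sum_{m\geq 1}p_mx^{-m}$, and define
$$U(x)=P+\hbar\sum_{m\geq 1}mx^m\pd_mF,\qquad
V(x,x')=\hbar^2\sum_{i,j\geq 1}ij\,x^i{x'}^j\,\pd_i\pd_jF.$$
These are power series in $\hbar$ and the $p_m$.
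By a \emph{coefficient} of such a series we mean the coefficient of a monomial $\hbar^gp_\mu$.
To recover the amplitudes, put $\delta_i=\sum_m d(x_i^m)\,\pd_m$,
and let $\delta_I$ denote $\prod_{i\in I}\delta_i$ followed by evaluation at $p=0$.
By the definition of $W_g$,
\begin{equation} \label{eqn:Dictionary}
\begin{split}
\delta_I(U-P)\,\frac{dx}{x}&=\sum_{g\geq 0}\hbar^g\,W_g(x,x_I),
\qquad \delta_iP\,\frac{dx}{x}=\frac{dx\,dx_i}{(x-x_i)^2}, \\
\delta_IV\,\frac{dx}{x}\frac{dx'}{x'}&=\sum_{g\geq 0}\hbar^{g+1}\,W_g(x,x',x_I),
\end{split}
\end{equation}
as power series in the $x_i$.

\begin{proposition} \label{prop:Hopf}
With $L=K+\hbar\sum_{i,j\geq 1}ij\,p_{i+j}(\pd_iF)\,\pd_j$, we have
\begin{equation} \label{eqn:Hopf}
\pd_aU+\half D\bigl(U^2+V(x,x)\bigr)+LU=0.
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha_m=\hbar m\pd_m$ and $\alpha_{-m}=p_m$ for $m\geq 1$, and $\alpha_0=0$.
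The only nonzero commutators are $[\alpha_m,\alpha_{-m}]=\hbar m$, so
$$K=\frac{1}{6\hbar}\sum_{i+j+k=0}\alpha_i\alpha_j\alpha_k,\qquad
[\alpha_m,K]=\frac{m}{2}\sum_{i+j=m}\alpha_i\alpha_j\quad(m\neq 0).$$
The current $J=\sum_m\alpha_mx^m$ therefore satisfies
$$JZ=ZU,\qquad [J,K]Z=\half Z\,D\bigl(U^2+V(x,x)\bigr).$$
Applying $J$ to \eqref{eqn:CJ} gives $(\pd_a+K)(ZU)+[J,K]Z=0$.
By the Leibniz rule and \eqref{eqn:CJ}, the first term is $Z(\pd_aU+LU)$.
\end{proof}

The operator $L$ does not involve $x$, and it lowers neither $|\mu|$ nor the power of $\hbar$.
So each coefficient of $LU$ is a finite $\bC[a]$-linear combination of coefficients of $U$.

\subsection{The disk and the annulus}

Separate the unstable terms from the stable ones by writing
$$U=u+T,\qquad T=\sum_{m\geq 1}A_m(x)\,p_m+S,\qquad V=\hbar V_0+\Vst.$$
Here $A_m$ is the coefficient of $\hbar^0p_m$ in $U$,
and $V_0$ is the coefficient of $\hbar$ in $V|_{p=0}$.
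Put $A=\sum_mA_m(x)\,{x'}^m\in\bC[a]((x))[[x']]$.
At $\hbar=0$, the parts of \eqref{eqn:Hopf} which are constant and linear in $p$ are
\begin{equation} \label{eqn:Transport}
\pd_au+uDu=0,\qquad \pd_aA+D(uA)+u(x')D'A=0,
\end{equation}
where in the linear part we have replaced $p_m$ by ${x'}^m$.
At $a=0$ we have $x=1-y$, and by \eqref{eqn:u} and the factor $a(a+1)$ in $W_{0,(k,m)}$,
$$u|_{a=0}=\ln(1-x),\qquad A|_{a=0}=\sum_{m\geq 1}(x'/x)^m.$$

By \eqref{eqn:Curve}, the derivative in $a$ at fixed $y$ is $\pd_a+\ln y\cdot D$.
It annihilates $\ln y$, so $\ln y$ solves the first equation in \eqref{eqn:Transport}.
That equation determines an element of $x\bC[a][[x]]$, term by term, from its value at $a=0$.
Hence $u=\ln y$.

At fixed $y$, the $a$-derivative of $dx/x$ is $d\ln y=Du\,dx/x$.
So the second equation in \eqref{eqn:Transport} says that $A\,dx/x$,
written in $y$ and $y'$, does not depend on $a$.
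Evaluating it at $a=0$, we get
\begin{equation} \label{eqn:Annulus}
A\,\frac{dx}{x}=\sum_{m\geq 1}\Bigl(\frac{1-y'}{1-y}\Bigr)^m\frac{dy}{y-1}
=\frac{dy}{y-y'}-\frac{dy}{y-1}.
\end{equation}
By \eqref{eqn:Dictionary}, the differential of the left side in $x'$ is
$W_0(x,x')+dx\,dx'/(x-x')^2$.
This proves \eqref{eqn:Initial}.

\subsection{The recursion}

From \eqref{eqn:Stable}, \eqref{eqn:Initial} and \eqref{eqn:Annulus}
we now know the shape of every coefficient of $U$ and $V$:
\begin{itemize}
\item[(a)] $u=\ln y$, and $A_m\,dx/x$ is a polynomial in $a$ and $1/(1-y)$ times $dy$.
In particular $A_m$ has at most a simple pole at $c$.
\item[(b)] The coefficients of $S$ and of $\Vst$ are finite $\bC[a]$-linear combinations of
$D^r\ln y$ and of $D^r\ln y\cdot {D'}^s\ln y'$ respectively, with $r,s\geq 2$.
\item[(c)] $V_0(y,y')=\beta(y,y')-DD'\ln(x-x')$, where $\beta(y,y')=DD'\ln(y-y')$.
\end{itemize}
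Thus each coefficient of \eqref{eqn:Hopf} is an identity between meromorphic functions of $(y,a)$,
with $y$ in the slit plane and $a$ near the given framing.
It holds near $y=1$, hence also near $y=c$.
We apply Proposition \ref{prop:Rules} there, one coefficient at a time.

By (a), (b) and rules (i)--(iii) we have $U\equiv T\equiv 0$.
Therefore $\pd_aU+LU\equiv 0$, and \eqref{eqn:Hopf} with the converse in (iii) gives
\begin{equation} \label{eqn:Quadratic}
U^2+V(y,y)\equiv 0.
\end{equation}

Now put
$$R=T\bar T+\Vst(y,\bar y)+\hbar\beta(y,\bar y).$$
By \eqref{eqn:Dictionary} and the Leibniz rule,
the bracket in \eqref{eqn:Recursion} is the $\hbar^g$ term of $\delta_IR\cdot(dx/x)^2$.
Rule (ii) gives $T\bar T\equiv -T^2$ and $\Vst(y,\bar y)\equiv-\Vst(y,y)$.
We also have $\beta(y,\bar y)\equiv -V_0(y,y)$.
Indeed, by (c),
$$V_0(y,y')+\beta(y,\bar y')=DD'\ln\frac{(y-y')(y-\bar y')}{x-x'}.$$
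Since $x-x'=(v-v')(v+v')$, the fraction is holomorphic and nonzero near $y=y'=c$.
It is even in $v'$, so $D'$ of its logarithm is holomorphic.
By \eqref{eqn:D}, applying $D$ and setting $y'=y$ leaves at most a simple pole, and rule (i) applies.

Adding these three congruences, and using \eqref{eqn:Quadratic} with $U=\ln y+T$, we get
\begin{equation} \label{eqn:Cong1}
R\equiv -T^2-V(y,y)\equiv 2T\ln y+(\ln y)^2\equiv 2T\ln y.
\end{equation}
The function $\kappa$ is holomorphic, because $\ln y-\ln\bar y$ has only a simple zero at $c$.
By \eqref{eqn:Kernel}, both $\kappa$ and $2\kappa\ln y-1/(y_1-y)$ are invariant under $y\mapsto\bar y$.
So rule (ii) gives
\begin{equation} \label{eqn:Cong2}
\kappa R\equiv 2\kappa T\ln y\equiv\frac{T}{y_1-y}.
\end{equation}
By rule (iv),
\begin{equation} \label{eqn:Master}
dy_1\res_{y=c}\kappa R\,\frac{dx}{x}
=dy_1\res_{y=c}\frac{T}{y_1-y}\frac{dx}{x}
=S(y_1)\,\frac{dx_1}{x_1}.
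\end{equation}
For the last equality, note that the middle term is the polar part of $T\,dx/x$ at $c$, evaluated at $y_1$.
The forms $A_m\,dx/x$ are holomorphic at $c$ by (a).
The coefficients of $S\,dx/x$ are differentials of polynomials in $1/(y-c)$ by (b),
so they equal their polar parts.

Apply $\delta_I$ to \eqref{eqn:Master} and take the $\hbar^g$ term.
The result is \eqref{eqn:Recursion} expanded in powers of $x_2,\dots,x_n$;
the expansion commutes with the residue, since the latter is an integral over a small circle about $c\neq 1$.
Both sides of \eqref{eqn:Recursion} are rational in $y_2,\dots,y_n$, so they are equal.
Theorem \ref{thm:Main} follows. \qed

\begin{remark} \label{rmk:Variant}
Using $W_0(y,y_i)$ instead of $\tW_0(y,y_i)$ in the products in \eqref{eqn:Recursion}
replaces $T$ by $T-P$ in $R$.
This adds $P^2-P(T+\bar T)$, which is holomorphic at $c$, so \eqref{eqn:Master} is unchanged.
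The term $\tW_0(y,\bar y)$, which occurs only for $(g,n)=(1,1)$, has no such variant,
because $dx\,dx'/(x-x')^2$ is undefined at $y'=\bar y$.
\end{remark}

\end{document}
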